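# Complex Chern–Simons Theory at Every Level and a Spinfoam Model with Cosmological Constant on Arbitrary Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-dimensional spinfoam model with cosmological constant (Λ-SF model) is built from SL(2,ℂ) Chern–Simons theory on a graph complement. Han and Pan gave it a face amplitude independent of the triangulation, under three restrictions: the level is a multiple of 8, the spins are even integers, and the spinfoam graph is colorable. We remove all three. The results are: (1) At every level $k\ge1$, the change to Fenchel–Nielsen coordinates is unitary, and it includes all half-integer spins whose sum at each tetrahedron is an integer. (2) The vertex amplitude is bounded and exactly invariant under the 60 orientation-preserving symmetries of the 4-simplex. (3) One edge amplitude covers all twelve gluings of two tetrahedra and gives a finite amplitude on every oriented triangulation. (4) The universal face amplitude contains the sign $(-1)^{2j}$. With this sign, triangulated regions of (anti-)de Sitter space with vanishing second $\mathbb Z_2$ cohomology are critical points. Without it, they are not as soon as an internal edge lies in an odd number of triangles.

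## I. Introduction

A cosmological constant acts as an infrared cutoff in spinfoam models. The Turaev–Viro model [1] shows this in three dimensions. In four dimensions, Han's Λ-SF model [2] deforms the EPRL model [3] into a theory with finite amplitudes. Its vertex is an SL(2,ℂ) Chern–Simons partition function on $S^3\setminus\Gamma_5$, the complement of the complete graph on five nodes. The level $k$ is proportional to $1/|\Lambda|$, and the critical points describe constantly curved 4-simplices [2,4].

The original vertex exists at every level. However, the momenta conjugate to its spins are not the geometric Fenchel–Nielsen (FN) twists. Each face amplitude therefore needs a compensating phase, computed separately for each complex [5,6].

Han and Pan [7] removed this phase by using the geometric twists. Their symplectic matrix has fractional entries, and they quantize it by keeping only discrete variables divisible by four. This requires $k\in8\mathbb N$ and leaves the spins $j=0,2,4,\dots$. Their edge amplitude treats one of the twelve gluings of two tetrahedra, which confines the model to colorable graphs, and they leave the general case open. Later work reconstructed the critical points [8] and proved the vertex Hessian non-degenerate [9], without lifting these restrictions. Amplitudes on arbitrary complexes were proposed earlier in [10], before the convergent state integral of [2] was available.

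In this paper we keep the geometric twists and remove the restrictions on level, spins and triangulation together. We use the same octahedron wave function as [2,7], but nothing is projected out. Our amplitude thus replaces that of [7], and is not claimed to equal it when $k\in8\mathbb N$.

Two known tools enter. The first is the Weil–Gel'fand–Zak description of the Hilbert space by quasi-periodic functions, brought into complex Chern–Simons theory by Andersen and Kashaev [11] (see also [12]). In this description a symplectic matrix acts by a change of variables, whether or not it is integral. The second is the decomposition into five octahedra [13], which can all be taken regular and ideal, as in the rectified 5-cell of [14]. We put the origin of phase space at the regular octahedron. All coordinate changes and gluing constraints then become linear, and no positive angles remain to be chosen.

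Section II constructs the vertex amplitude and Section III the full amplitude. Both sections are exact at finite $k$. Section IV finds the real critical points of the leading large-$k$ action, in the same sense as [2,7]. We do not prove a remainder estimate for the stationary phase expansion, which is also open for the earlier models [9]. Two properties of the octahedron wave function are proved in the appendices.

## II. Vertex amplitude at arbitrary level

Fix an integer $k\ge1$ and a real Barbero–Immirzi parameter $\gamma\ne0$. Set

$$\mathsf b=\frac{1-i\gamma}{\sqrt{1+\gamma^2}},\qquad Q=\mathsf b+\mathsf b^{-1},\qquad \hbar=\frac{2\pi i}{k}(1+\mathsf b^2),\qquad q=e^{\hbar}.$$

### A. Ideal triangulation and symmetric coordinates

An ideal octahedron consists of four ideal tetrahedra, labelled by $s\in\mathbb Z_4$, around a diagonal. Their logarithmic Fock–Goncharov (FG) coordinates satisfy $Z_s+Z_s'+Z_s''=i\pi$, $\{Z_s,Z_s''\}=1$ and $\sum_sZ_s=2\pi i$. Flatness means $e^{Z_s''}+e^{-Z_s}=1$.

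The twelve boundary edges carry $Z_s$, $Z_s'+Z_{s+1}''$ and $Z_s''+Z_{s+1}'$. All twelve equal $i\pi/2$ on the regular octahedron, and we subtract this value. With $x_s=Z_s-i\pi/2$ and $y_s=Z_s''$, the centered edge coordinates are

$$x_s,\qquad \eta_s^+=y_{s+1}-y_s-x_s,\qquad \eta_s^-=y_s-y_{s+1}-x_{s+1}.\tag{1}$$

We regard them as linear functions on the real six-dimensional symplectic space $V_O$ defined by $\sum x_s=0$, with $y$ taken modulo a common shift. They generate the unimodular lattice with basis $x_s,\ y_s-y_4$, $s=1,2,3$.

The manifold $S^3\setminus\Gamma_5$ is a union of five octahedra $O_c$. Its boundary consists of five 4-holed spheres $\mathcal S_a$ and ten annuli $(ab)$. In the 4-simplex, $O_c$ corresponds to vertex $c$, $\mathcal S_a$ to the tetrahedron opposite vertex $a$, and $(ab)$ to the triangle shared by tetrahedra $a$ and $b$.

From now on $a,b,c,d,h$ are distinct labels in $\{1,\dots,5\}$. The symbol $[abcd]$ is the sign of the permutation obtained by appending the missing label. Let $\eta^c_{ad}$ be the centered coordinate of the edge of $O_c$ that lies on $\mathcal S_a$ and on the face $O_c\cap O_d$. With the orientation of [7],

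$$\eta^c_{ad}+\eta^c_{ah}+\eta^c_{bd}+\eta^c_{bh}=0,\qquad \{\eta^c_{ad},\eta^c_{ah}\}=[cadh],\qquad \{\eta^c_{ad},\eta^c_{bd}\}=[cadb].\tag{2}$$

All other brackets vanish. Let $V=V_O^{\oplus5}$, and let $\mathbb L$ be the unimodular lattice generated by the $\eta$'s. Even permutations of the labels act symplectically on $V$.

Define

$$\chi^a_{cd}=\eta^c_{ad}+\eta^d_{ac},\qquad l_{ab}=\chi^a_{cd}+\chi^a_{dh}+\chi^a_{hc},\qquad \theta^c_{ab}=\tfrac12[cadb]\,(\eta^c_{ad}+\eta^c_{bd}).\tag{3}$$

The FG coordinates of $\mathcal S_a$ are $-e^{\chi^a_{cd}}$. The function $l_{ab}$ is the FN length $2L_{ab}$ of [7], and $\theta^c_{ab}$ is the twist along the path that crosses the annulus inside $O_c$.

By (2), $\theta^c_{ab}$ is unchanged under $d\leftrightarrow h$, and both $l_{ab}$ and $\theta^c_{ab}$ are antisymmetric in $a,b$. The only nonzero brackets among the $\chi$'s are $\{\chi^a_{cd},\chi^a_{ch}\}=[cadh]$, so the $l$'s commute with all $\chi$'s. Up to $a\leftrightarrow b$, the only nonzero brackets of $\theta^c_{ab}$ with the $\chi$'s are

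$$\{\chi^a_{cd},\theta^c_{ab}\}=\{\chi^a_{ch},\theta^c_{ab}\}=\tfrac12,\qquad \{\chi^a_{cb},\theta^c_{ab}\}=-\tfrac12.\tag{4}$$

Hence $\theta^c_{ab}$ is conjugate to $l_{ab}$ and commutes with the other lengths. This determines it among linear functions on one octahedron, so each twist $T_{ab}$ of [7] is one of the three $\theta^c_{ab}$. The three differ by

$$\theta^c_{ab}-\theta^d_{ab}=\tfrac12[cadb]\,(\chi^a_{cd}+\chi^b_{cd}).\tag{5}$$

Selecting one of them breaks the symmetry of the 4-simplex, so we take their average. Put

$$t_{ab}=\tfrac13\sum_c\theta^c_{ab},\qquad \xi^a_{cd}=\chi^a_{cd}-\ell^a_{cd}(l),\qquad \ell^a_{cd}(l)=\tfrac13(l_{ab}+l_{ah})-\tfrac16(l_{ac}+l_{ad}).\tag{6}$$

By (3), $\xi^a_{cd}=\xi^a_{bh}$, and the three distinct $\xi^a$ sum to zero. We call them $\xi_1,\xi_2,\xi_3$, ordered so that $\{\xi_1,\xi_2\}=1$. They are coordinates on a plane $\mathbb E_a$.

Equation (4) gives $\{\xi,t\}=0$. Any two twists are exchanged by an even permutation, of type $(bc)(dh)$ or $(ac)(bd)$. Their bracket therefore equals its negative and vanishes. Thus $(l,t,\xi)$ are Darboux coordinates on $V$, covariant under the alternating group $A_5$.

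We also need two identities for a framed SL(2,ℂ) connection on an ideally triangulated sphere. If $x_E$ are its FG coordinates and $\lambda_P$ is the eigenvalue on the framing line at the hole $P$, then

$$\prod_{E\ni P}(-x_E)=\lambda_P^2,\qquad \prod_Ex_E=\prod_P\lambda_P.\tag{7}$$

The first is standard [2]. For the second, write the cross-ratio between oriented triangles $(123)$ and $(214)$ as $\frac{\langle23\rangle}{\langle31\rangle}\frac{\langle14\rangle}{\langle42\rangle}$, where $\langle\cdot\,\cdot\rangle$ is the determinant of two framing vectors. Choose these vectors separately in each triangle. Then $x_E$ is a product of one ratio from each adjacent triangle and one transition factor from each end of $E$. The three ratios of a triangle multiply to 1, and the transition factors around $P$ multiply to $\lambda_P$.

### B. Quantization by quasi-periodic wave functions

For a linear function $F$, let $X_F$ be the constant vector field $\{F,\cdot\}$. On functions $\psi(u)$ of the real symplectic space, define

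$$\hat\mu_F=\frac k2F+\frac{X_F}{2\pi i},\qquad \hat m_F=\frac k2F-\frac{X_F}{2\pi i},\qquad \hat F=\frac{2\pi}k(\mathsf b\hat\mu_F-i\hat m_F).\tag{8}$$

Then $[\hat\mu_F,\hat\mu_G]=-[\hat m_F,\hat m_G]=\frac k{2\pi i}\{F,G\}$ and $[\hat\mu_F,\hat m_G]=0$. These are the level-$k$ commutation relations of [15]. The operators $U(F)=e^{2\pi i\hat m_F}$ satisfy

$$U(F)\psi(u)=e^{i\pi kF(u)}\psi(u-X_F),\qquad U(F)U(G)=e^{-i\pi k\{F,G\}}U(F+G).\tag{9}$$

A usual octahedron wave function $f(\mu|m)\in(L^2(\mathbb R)\otimes\mathbb C^k)^{\otimes3}$ is $k$-periodic in $m$. Because of the centering, its arguments obey $m_s\in\mathbb Z+k/4$ and $\sum_{s=1}^4\mu_s=\sum_{s=1}^4m_s=0$. Its Weil–Gel'fand–Zak transform is

$$\psi(x,y)=\sum_m f(kx-m\,|\,m)\,e^{i\pi y\cdot(kx-2m)}.\tag{10}$$

Term by term, $\hat\mu_{x_s}$ and $\hat m_{x_s}$ act as $\mu_s$ and $m_s$. For $F=y_s-y_4$, the operator $\hat\mu_F$ acts as $-\frac k{2\pi i}\partial_{\mu_s}$ and $e^{2\pi i\hat m_F/k}$ sends $m_s$ to $m_s+1$. This is the representation used in [2,7].

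On (10) we have $U(x_s)=i^k$ and $U(y_s-y_4)=1$. By (1) and (9), these conditions are equivalent to

$$U(\eta)\psi=i^k\psi\quad\text{for all twelve edges }\eta.\tag{11}$$

Let $\mathcal H_O$ be the space of solutions of (11), with the $L^2$ norm over a period cell. Fourier expansion in $y$ shows that (10) maps onto $\mathcal H_O$, with $\|f\|^2=k^3\|\psi\|^2$.

We use the following properties of the quantum dilogarithm $\Psi_\Delta(\mu|m)$ [2,15]. With $z=e^{2\pi(\mathsf b\mu-im)/k}$ and $\tilde z=e^{2\pi(\mathsf b^{-1}\mu+im)/k}$,

$$\Psi_\Delta(\mu+i\mathsf b|m-1)=(1-z^{-1})\Psi_\Delta(\mu|m),\qquad \Psi_\Delta(\mu+i\mathsf b^{-1}|m+1)=(1-\tilde z^{-1})\Psi_\Delta(\mu|m).\tag{12}$$

Its poles and zeros are simple. They lie at $i\mathsf bn+i\mathsf b^{-1}n'$ with $n'-n\equiv m \pmod k$, where $n,n'\le0$ for poles and $n,n'\ge1$ for zeros. In particular, there are none in the strip $0<\operatorname{Im}\mu<Q$. Locally uniformly in $\alpha=\operatorname{Im}\mu$, the function is bounded as $\operatorname{Re}\mu\to+\infty$ and is $O(e^{2\pi(Q/2-\alpha)\operatorname{Re}\mu/k})$ as $\operatorname{Re}\mu\to-\infty$.

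At the regular angles, the octahedron partition function of [2,7] is

$$f_O(\mu|m)=\prod_{s=1}^4\Psi_\Delta\!\left(\mu_s+\tfrac{iQ}4\,\middle|\,m_s-\tfrac k4\right).\tag{13}$$

Since $\sum\mu_s=0$, it is bounded by a constant times $\exp(-\frac{\pi Q}{4k}\sum|\mu_s|)$. A similar bound holds on nearby contours, so $f_O$ is a Schwartz function. Its transform $\psi_O$ is therefore smooth and bounded. Appendix A proves that *$\psi_O$ is invariant, with no phase, under all 24 rotations of the octahedron.*

### C. Chern–Simons partition function on $S^3\setminus\Gamma_5$

Let $\mathcal H_v=\mathcal H_O^{\otimes5}$ and $\psi_v=\prod_c\psi_O(\eta^c)$. By Appendix A, $\psi_v$ is independent of the choice of diagonals and invariant under $A_5$.

On $\mathcal H_v$, equations (9) and (11) give $U(\chi^a_{cd})=(-1)^k$ and $U(l_{ab})=1$. The second equation says that $e^{-i\pi k\,l\cdot t}\psi$ has period 1 in each $t_{ab}$. Here dot products run over $a<b$. The Fourier coefficients are

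$$\mathcal Z[\psi](\mu|m;\xi)=\int_{[0,1]^{10}}dt\;e^{-i\pi t\cdot(\mu-m)}\,\psi\!\left(l=\tfrac{\mu+m}k,\,t,\,\xi\right),\qquad \mu\in\mathbb R^{10},\ m\in\mathbb Z^{10},\tag{14}$$

with $\mu_{ab}$ and $m_{ab}$ extended antisymmetrically. The partition function is $\mathcal Z_v=\mathcal Z[\psi_v]$.

Formula (14) inverts (10) in the pairs $(l,t)$. The lengths therefore act by multiplication, the twists by derivatives and shifts, and the operators (8) of $\xi$ keep their form.

The condition $U(\chi^a_{cd})=(-1)^k$ becomes

$$U(\xi^a_{cd})\,\mathcal Z=(-1)^k\,e^{-2\pi i\,\ell^a_{cd}(m)}\,\mathcal Z.\tag{15}$$

Let $\mathcal H_a(m)$ be the space of functions on $\mathbb E_a$ that obey these six conditions, again with the $L^2$ norm over a period cell.

For the three edges at the hole $b$, the $\xi$'s sum to zero and the $\ell$'s sum to $m_{ab}$. By (9), these three conditions are compatible. Opposite edges have the same $\xi$, and their $\ell$'s differ by $\frac12(m_{ab}+m_{ah}-m_{ac}-m_{ad})$. Hence $\mathcal H_a(m)\cong L^2(\mathbb R)\otimes\mathbb C^k$ if $\sum_bm_{ab}$ is even, and $\mathcal H_a(m)=0$ otherwise. So $\mathcal Z$ is supported on the lattice

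$$\mathcal J=\Big\{m\in\mathbb Z^{10}:\ \sum_bm_{ab}\in2\mathbb Z\ \text{ for every }a\Big\},\qquad[\mathbb Z^{10}:\mathcal J]=2^4.\tag{16}$$

With $j_{ab}=|m_{ab}|/2$, this is the parity rule for SU(2) intertwiners.

It remains to impose (11) for the rest of $\mathbb L$. The operator $U(F)$ shifts $m$ by $k\varpi(F)$, where $\varpi(F)_{ab}=\{l_{ab},F\}$. By (2), $\varpi(\eta^c_{ad})$ has entries $\pm(1,-1,1)$ on $(ab),(bh),(ha)$ and vanishes elsewhere. These vectors lie in $\mathcal J$. Combining two of them on one triangle produces $2\mathbb Z^{10}$, and triangles span the cycles of $\Gamma_5$ modulo 2. Therefore $\varpi(\mathbb L)=\mathcal J$. Choose $F_1,\dots,F_{10}\in\mathbb L$ that map to a basis of $\mathcal J$.

The translations $X_\chi$ fix $l$ and move each $\xi^a$ through a lattice of covolume 1. They generate $X_F$ for $F=l_{ab}$ and for $F=\frac12\sum_bl_{ab}=\sum_{c<d}\chi^a_{cd}$. The latter translations move only $t$, through the dual lattice $\mathcal J^*$. So the $\chi$'s and the $F_n$ generate a sublattice of covolume at most $2^4\cdot2^{-4}\cdot1=1$. Since $\mathbb L$ is unimodular, they generate all of $\mathbb L$. A period cell is then a product of cells for $l$ modulo $\mathcal J$, $t$ modulo $\mathcal J^*$, and $\xi$.

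The ten commuting conditions from the $F_n$ determine $\mathcal Z$ unitarily from arbitrary values on representatives of $\mathcal J/k\mathcal J$. Parseval's identity in $t$, followed by the substitution $\mu=kl-m$, gives

$$\|\psi\|^2=\frac1{16k^{10}}\sum_{m\in\mathcal J/k\mathcal J}\int d^{10}\mu\;\|\mathcal Z[\psi](\mu|m)\|^2.$$

We have proved that *for every $k\ge1$, the map*

$$\frac{\mathcal Z}{4k^5}:\ \mathcal H_v\longrightarrow\bigoplus_{m\in\mathcal J/k\mathcal J}L^2(\mathbb R^{10})\otimes\bigotimes_{a=1}^5\mathcal H_a(m)\tag{17}$$

*is unitary.* Appendix B shows that none of the $k^{10}$ components of $\mathcal Z_v$ vanishes identically.

The same proof works in the coordinates $(T_{ab},M_a,P_a)$ of [7], once they are centered. Only the linear forms $\ell$ change. No restriction on the level is needed because the boundary condition (15) is allowed to depend on the spins.

### D. Simplicity constraints and the vertex amplitude

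We impose the constraints as in [2,7]. The first-class constraints set $\mu_{ab}=0$, so the holonomy eigenvalues are $e^{-i\pi m_{ab}/k}$. We take $0<|m_{ab}|<k$, which makes these holonomies non-central.

The second-class constraints restrict the labels of coherent states. On $\mathbb E_a$ put $w\wedge w'=w_1w_2'-w_2w_1'$ and $|w|^2=(w_1^2+w_2^2+w_3^2)/\sqrt3$. A label $\rho=(\mathsf p,\mathsf r)\in\mathbb E_a\times\mathbb E_a$ describes the flat connection on $\mathcal S_a$ with

$$l_{ab}=-2\pi i\,m_{ab}/k,\qquad \xi^a=2\pi(\mathsf b\,\mathsf p-i\,\mathsf r).\tag{18}$$

This connection depends on $\mathsf r$ only modulo the integer lattice. The normalized Gaussian with $\langle\hat\mu_\xi\rangle=k\mathsf p$ and $\langle\hat m_\xi\rangle=k\mathsf r$ is

$$G_\rho(\xi)=\sqrt k\,\exp\!\Big[-\frac{\pi k}2|\xi-\mathsf p-\mathsf r|^2+i\pi k(\mathsf p-\mathsf r)\wedge\xi\Big].\tag{19}$$

Summing its lattice translates with the phases (15) gives a coherent state $\Phi_\rho\in\mathcal H_a(m)$. An integer shift of $\mathsf r$ changes $\Phi_\rho$ only by a phase.

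Let $\mathcal M_a(m)$ be the set of labels, with $\mathsf r$ taken modulo integers, whose connection is unitary. By (7), it is the part of the SU(2) moduli space with eigenvalues $e^{-i\pi m_{ab}/k}$ that the FG chart covers. This is the space of shapes of a curved tetrahedron [16]. We equip it with $d\rho$, equal to $k$ times the Atiyah–Bott–Goldman measure, which has finite total mass.

The vertex amplitude is

$$\mathcal A_v(m,\rho)=\Big\langle\bigotimes_a\Phi_{\rho_a},\,\mathcal Z_v(0|m)\Big\rangle=\int_{\mathbb R^{10}}d\xi\;\prod_a\overline{G_{\rho_a}(\xi^a)}\;\mathcal Z_v(0|m;\xi).\tag{20}$$

Since $\|G_\rho\|_{L^1}=2/\sqrt k$, we have $|\mathcal A_v|\le(2\|\psi_O\|_\infty/\sqrt k)^5$ for all spins and labels. Every ingredient of (20) is covariant under $A_5$, so *an even relabelling of the 4-simplex leaves $\mathcal A_v$ exactly unchanged.*

## III. Spinfoam amplitude for an arbitrary triangulation

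Let $\mathcal K$ be a finite collection of oriented 4-simplices, glued in pairs of tetrahedra compatibly with the orientations. We assume only that no triangle is identified with itself by a nontrivial permutation. Every simplicial triangulation of a compact oriented 4-manifold qualifies.

Label the vertices of each 4-simplex in any positively oriented order. A gluing of tetrahedron $a$ to tetrahedron $a'$ is then an odd permutation $g$ with $g(a)=a'$, and there are twelve of these. The gluing constraints are

$$\chi^a_{cd}+\chi'^{\,a'}_{g(c)g(d)}=0\quad\Longleftrightarrow\quad l'_{a'g(b)}=-l_{ab},\qquad \xi'^{\,a'}_{g(c)g(d)}=-\xi^a_{cd}.\tag{21}$$

They commute because $g$ is odd. The equivalence holds for every $g$ because $\ell$ in (6) is covariant. Write the last equation as $\xi'=\iota_g\xi$. The map $\iota_g$ is an isometry that reverses $\wedge$.

Put $J\phi'=\overline{\phi'\circ\iota_g}$. Equation (9) gives $JU(\xi'_{g(c)g(d)})=U(\xi_{cd})J$. Hence $J$ maps $\mathcal H_{a'}(m')$ antiunitarily onto $\mathcal H_a(m)$ whenever $m'_{a'g(b)}=-m_{ab}$. Two 4-holed spheres are glued by the pairing

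$$\langle J\phi',\phi\rangle=\int_{\mathbb E_a/\mathbb Z^2}d\xi\;\phi(\xi)\,\phi'(\iota_g\xi).\tag{22}$$

Next, orient each spinfoam face $f$. As in [6], this is part of the data: it selects which eigenline is the framing. The face is a chain of wedges $w=(v,a,b)$, each entering $v$ through tetrahedron $a$ and leaving through $b$. The constraints assign the same $(\mu_{ab},m_{ab})=(\mu_f,m_f)$ to all of them. Let $\tau_f=\sum_{w}t_w$.

Suppose $f$ is internal, and follow two vertices $c,d$ of its triangle around the chain. The next wedge has $(a',b')=(g(b),g(a))$ with $g$ odd, so the sign $[cadb]$ in (5) is the same in every wedge. The sum of (5) over the chain is thus a sum of constraints (21). On the constraint surface, for any vertex $c$ of the triangle,

$$\tau_f=\Theta_f:=\sum_{w}\theta^c_w.\tag{23}$$

The right side is the twist along the closed longitude through the octahedra $O_c$. By (7), $e^{2\Theta_f}$ is the square of an eigenvalue of the holonomy around the face. On colored graphs, $\Theta_f$ is the summed twist of [7].

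For smooth $\psi\in\bigotimes_v\mathcal H_v$, contracting (14) by (22) at all internal tetrahedra $e$ gives

$$\mathcal Z_{\mathcal K}[\psi](\mu|m)=\int\prod_wdt_w\prod_ed\xi_e\;e^{-i\pi\sum_f\tau_f(\mu_f-m_f)}\,\psi\Big|_{(21),\ l_f=(\mu_f+m_f)/k}.\tag{24}$$

*For every internal face of every $\mathcal K$, the longitude is exactly conjugate to the spin:*

$$\begin{aligned}\mathcal Z_{\mathcal K}[\hat\mu_{\Theta_f}\psi]&=-\frac k{2\pi i}\,\partial_{\mu_f}\mathcal Z_{\mathcal K}[\psi],\\ \mathcal Z_{\mathcal K}\big[e^{2\pi i\hat m_{2\Theta_f}/k}\psi\big](\mu|m)&=\mathcal Z_{\mathcal K}[\psi](\mu|m+2\delta_f).\end{aligned}\tag{25}$$

Here $\delta_f$ is the unit vector of $f$. The second operator preserves the Hilbert space because $2\Theta_f$ is an integer combination of the $\eta$'s.

To prove (25), write $\Theta_f=\tau_f+C$, where $C$ is a combination of constraints. Then $X_{\Theta_f}=-\partial_{l_f}+X_C$. The vector $X_C$ moves only the integration variables of (24) and fixes every $\tau_{f'}$. The integrand is periodic in $t$, and its $t$-integral is periodic in $\xi$. Translation by a multiple of $X_C$ therefore leaves (24) unchanged. So $\hat\mu_{\Theta_f}$ acts as $\frac k2\tau_f-\frac1{2\pi i}\partial_{l_f}$, while the second operator multiplies by $e^{2\pi i\tau_f}$ and shifts $l_f$ by $2/k$. These are the right sides of (25).

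There is thus no mismatch between momentum and twist for a face amplitude to cancel. We set

$$\mathcal A_f(j)=(-1)^{2j}\,w_k(j),\qquad 2j=m_f\in\{1,\dots,k-1\}.\tag{26}$$

Here $w_k$ is any finite weight that does not contribute to the action at order $k$. An example is $|[2j+1]_{\mathfrak q}|^{\mathfrak p}$ with $\mathfrak p\ge0$, the modulus of the weight in [7]. The sign is explained in Section IV B.

Finally, $JG_{\iota_g\rho}=G_\rho$ by (19). Reversing the orientation of a 4-holed sphere inverts its FG coordinates, so $\iota_g$ maps $\mathcal M_a(m)$ to $\mathcal M_{a'}(m')$ and preserves $d\rho$. We take the edge amplitude to be the delta function that sets $\rho'=\iota_g\rho$. This inserts $\int d\rho\,|\Phi_\rho\rangle\langle\Phi_\rho|$ into (22), so the phases of the coherent states cancel. The full amplitude, for fixed boundary spins and labels, is

$$\mathcal A_{\mathcal K}=\sum_{\{j_f\}}\ \prod_{f}\mathcal A_f(j_f)\int\prod_{e}d\rho_e\ \prod_v\mathcal A_v,\tag{27}$$

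where $f$ and $e$ run over internal faces and edges.

The sum is finite, the measures have finite mass, and $\mathcal A_v$ is bounded. Hence *$\mathcal A_{\mathcal K}$ converges absolutely for every $k$ and every $\mathcal K$, and it does not depend on how the 4-simplices are labelled.*

## IV. Critical points of the spinfoam amplitude

We now let $k\to\infty$ with $m_f/k$ fixed, and write the integrand to leading order as $e^{ikS}$. A real critical point is a solution of $dS=0$ with $\operatorname{Im}S=0$.

### A. Critical points of the vertex amplitude

Extend $\wedge$ to the symplectic pairing $w\wedge w'=\sum(w_xw_y'-w_yw_x')$ on $V_O$ and on $V$. A real action $S$ defines, at each point $u$, real vectors $p,r$ and a complex vector $\zeta$ by

$$p+r=u,\qquad dS=\pi(p-r)\wedge du,\qquad \zeta=2\pi(\mathsf bp-ir).\tag{28}$$

By (8), $\zeta$ is the classical phase space point of the wave $e^{ikS}$. It determines $p$ and $r$. In particular, $\operatorname{Im}\zeta+\gamma\operatorname{Re}\zeta=-2\pi r$.

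Apply Poisson resummation to (10), with $m_s=kr_s$. Put $p_s=x_s-r_s$ and $Z_s=i\pi/2+2\pi(\mathsf bp_s-ir_s)$. The leading asymptotics of $\Psi_\Delta$ [2,7] gives

$$S_O=\sum_s\Big[-\frac1\pi\operatorname{Re}\frac{\operatorname{Li}_2(e^{-Z_s})}{1+\mathsf b^2}+\pi y_s(x_s-2r_s)+2\pi N_s\big(r_s-\tfrac14\big)\Big],\qquad N_s\in\mathbb Z,\ N_4=0.\tag{29}$$

The branch of $\operatorname{Li}_2$ is chosen locally, and another choice relabels $N$.

Write $\log(1-e^{-Z_s})=2\pi(\mathsf bp_s''-ir_s'')$ with $p_s'',r_s''$ real. The dilogarithm term has differential $-2\pi(p_s''dp_s-r_s''dr_s)$. Stationarity in $r$ therefore gives $y_s=p_s''+r_s''+N_s$, up to a common shift. At such a point,

$$dS_O=\pi\sum_s\big[(p_s-r_s)\,dy_s-(p_s''-r_s''-N_s)\,dx_s\big].$$

Comparison with (28) gives $x_s(\zeta)=Z_s-i\pi/2$ and $y_s(\zeta)=\log(1-e^{-Z_s})-2\pi iN_s$. Thus $\zeta$ is a logarithmic lift of a flat connection on the octahedron, and every lift occurs.

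In (14), replace the period cell in $t$ by a smooth partition of unity. With $l=m/k$, the vertex action is

$$S_v=\sum_cS_{O_c}+\pi\,t\cdot l+\sum_a\Big[\frac{i\pi}2|\xi^a-\mathsf p_a-\mathsf r_a|^2-\pi(\mathsf p_a-\mathsf r_a)\wedge\xi^a\Big].\tag{30}$$

Define $p,r,\zeta$ by applying (28) to $\sum_cS_{O_c}$. Then $\partial S_v/\partial t_{ab}=2\pi l_{ab}(p)$, so $l(p)=0$ and $l(r)=m/k$. The condition $\operatorname{Im}S_v=0$ gives $\xi^a(p+r)=\mathsf p_a+\mathsf r_a$. Stationarity in $\xi^a$ gives $\xi^a(p-r)=\mathsf p_a-\mathsf r_a$.

Together these equations say that $\zeta$ satisfies (18). The critical points are therefore the lifts of flat connections on $S^3\setminus\Gamma_5$ with the prescribed SU(2) boundary data. These are the connections found in [2,7], and for geometric boundary data they describe constantly curved 4-simplices [4,8].

At a critical point, (28) also gives

$$\frac{\partial S_v}{\partial l_{ab}}=2\pi\,t_{ab}(r)=-\operatorname{Im}t_{ab}(\zeta)-\gamma\operatorname{Re}t_{ab}(\zeta).\tag{31}$$

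### B. Critical points with respect to variables shared by 4-simplices

For an internal tetrahedron, put $\xi''=\iota_g^{-1}\xi'$. The label $\rho_e$ enters the action through

$$\frac{i\pi}2\big(|\xi-\mathsf p-\mathsf r|^2+|\xi''-\mathsf p-\mathsf r|^2\big)+\pi(\mathsf p-\mathsf r)\wedge(\xi''-\xi).$$

At $\xi=\xi''=\mathsf p+\mathsf r$, all derivatives with respect to $\mathsf p$ and $\mathsf r$ vanish. So $\rho_e$ gives no new equation, and the dependence of $\mathcal M_a(m)$ on the spins does not affect their variation. By (18), the vectors $\zeta_v$ satisfy (21), so their connections glue.

Since $\mathcal A_v$ vanishes off $\mathcal J$, we may sum over all integers $m_f$ in the range (26). Poisson resummation and the sign in (26) add $\pi(2n_f+1)l_f$ to the action, with $n_f\in\mathbb Z$. Put $\mathcal T_f=\Theta_f(\zeta)$. By (23) and (31), the spin equation is

$$\operatorname{Im}\mathcal T_f+\gamma\operatorname{Re}\mathcal T_f=\pi(2n_f+1).\tag{32}$$

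It has the same form on every triangulation.

For a Regge geometry, the holonomy around $f$ is the boost by the dressed deficit angle $\varepsilon_f$ [4,6]. Then $e^{2\mathcal T_f}=e^{\pm\varepsilon_f}$, and (32) implies $\gamma\varepsilon_f\in2\pi\mathbb Z$. On the branch $e^{\mathcal T_f}<0$ it reads $\gamma\varepsilon_f\in4\pi\mathbb Z$, which is the condition of [6].

A geometry with $\varepsilon_f=0$ solves (32) only if its logarithms can be chosen with $e^{\mathcal T_f}=-1$ on all internal faces at once. We now show that they can.

Let $\mathcal K$ be a simplicial 4-manifold in de Sitter or anti-de Sitter space. Assume that its 4-simplices are geodesic and non-degenerate, its tetrahedra are spacelike, and its triangle holonomies are non-central. Read the boundary labels and the boundary values of $m_f/k$ from this geometry.

*If $H^2(\mathcal K;\mathbb Z_2)=0$, the spin connection gives a real critical point of (27). If $(-1)^{2j}$ is omitted from (26) and some internal edge lies in an odd number of triangles, it gives none.*

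**The connection.** Over each $O_c$, take the spinor space at the vertex $c$. Across the face $O_c\cap O_d$, use parallel transport along the edge $cd$. This connection is flat, its longitudes are trivial, and it is unitary on each $\mathcal S_a$.

Frame each triangle by the eigenline with eigenvalue $e^{-i\pi l_f}$, $0<l_f<1$. This line is a null normal of the triangle. Two triangles at a vertex of a 4-simplex span either a spacelike 3-space or the whole tangent space, so they share no null normal. All cross-ratios are therefore different from $0$, $1$ and $\infty$.

**The logarithms.** Choose any lift $\zeta_v$. The other lifts are $\zeta_v+2\pi iX_F$ with $F\in\mathbb L$. By (7), $l(\zeta_v)$ differs from its required value in (18) by an element of $2\pi i\mathcal J$. Since $\varpi(\mathbb L)=\mathcal J$, this difference can be removed. Shifts with $F=\chi^a_{cd}$ then bring each $\xi^a$ to its required value without changing $l$. All critical equations except (32) now hold, and $e^{\mathcal T_f}=\pm1$.

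**The signs.** Let $cd$ be an internal edge contained in $n$ triangles. The faces $O_c\cap O_d$ form an ideally triangulated sphere with $n$ holes and $3n-6$ edges. The loops around its holes are the longitudes.

Each FG coordinate $x_E$ of this sphere is the product of the edge coordinates of two adjacent octahedra $O_c$, so $-x_E=e^{\eta+\eta'}$. By (3), multiplying over all edges gives $\prod_fe^{\pm\mathcal T_f}$. The signs in the exponents do not matter, since $e^{\mathcal T_f}=\pm1$. The longitudes are trivial, so (7) yields

$$\prod_{f\supset cd}e^{\mathcal T_f}=\prod_E(-x_E)=(-1)^{3n-6}=(-1)^n.\tag{33}$$

Without the sign in (26), the spin equation would demand $e^{\mathcal T_f}=+1$ for every internal face. This contradicts (33) when $n$ is odd, which proves the second claim.

For the first claim, (33) says that $f\mapsto-e^{\mathcal T_f}$ is a $\mathbb Z_2$-valued 2-cocycle on the complex dual to the internal simplices. That complex is homotopy equivalent to $\mathcal K$, so the cocycle is a coboundary. The shift with $F=\frac12\sum_bl_{ab}$ fixes all $l$ and $\xi$. It flips $e^{\mathcal T_f}$ on exactly the four triangles of tetrahedron $a$. Such shifts realize every coboundary, so we can arrange $e^{\mathcal T_f}=-1$ on all internal faces. This solves (32) and completes the proof.

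The sign $(-1)^{2j}$ also occurs in the Turaev–Viro weights [1]. It could not be seen in [7], where all spins are even.

## V. Conclusion and discussion

We have defined the Λ-SF model in geometric FN coordinates for every level, all admissible half-integer spins and all oriented triangulations. The change of coordinates (17) is unitary. The amplitude (27) is finite and independent of vertex labels. The identity (25) holds on every complex, so the face amplitude needs no phase beyond the universal sign $(-1)^{2j}$.

Three questions remain. Our arguments do not fix the weight $w_k$. When $H^2(\mathcal K;\mathbb Z_2)\ne0$, the critical point of Section IV B exists exactly when the class of $-e^{\mathcal T_f}$ vanishes, and we have not identified that class. Finally, turning the critical point analysis into an asymptotic expansion requires uniform estimates on the non-compact integrals in (29).

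Since the vertex has the full oriented symmetry of the 4-simplex, it is also a candidate interaction for a group field theory without colors.

## Appendix A: Rotation invariance of the octahedron wave function

Invariance up to a constant is expected from the 2–3 move [15]. We prove exact invariance from difference equations attached to the six cusps. Equations of this form appear in [17].

**The equations.** For each edge put $\mathbf z_\eta=iq^{1/4}e^{\hat\eta}$, and note that $[\hat F,\hat G]=-\hbar\{F,G\}$. Order the four edges at a cusp so that consecutive ones have bracket 1, and call their operators $\mathbf z_1,\dots,\mathbf z_4$. Then $\mathbf z_1\mathbf z_2\mathbf z_3\mathbf z_4=1$. Define

$$R=1-\mathbf z_1+\mathbf z_1\mathbf z_2-\mathbf z_1\mathbf z_2\mathbf z_3.\tag{A1}$$

Starting at the next edge replaces $R$ by $-\mathbf z_1^{-1}R$. Rotations therefore permute the six equations $R\psi=0$. The same holds for their antiholomorphic counterparts, obtained by $\mathsf b\to\mathsf b^{-1}$, $\hat m\to-\hat m$, and $i\to-i$ in the prefactor of $\mathbf z_\eta$.

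We read these equations weakly, testing against complex Gaussians in $\mu$ times functions of $m$. Gaussians are the joint eigenvectors of positive Lagrangian families of the $\hat\mu_F$. The test space is thus preserved by rotations and by the operators $\mathbf z_\eta^{\pm1}$.

**The function $f_O$ solves them.** Let $z_s$ be the variable $z$ of the $s$-th factor of (13), so that $z_1z_2z_3z_4=q$. Let $D_{ss'}$ shift $(\mu_s,m_s)$ by $(i\mathsf b,-1)$ and $(\mu_{s'},m_{s'})$ oppositely. From (1),

$$\mathbf z_{x_s}=z_s,\qquad \mathbf z_{\eta_s^+}=-D_{s+1,s}\,z_s^{-1},\qquad \mathbf z_{\eta_s^-}=-D_{s,s+1}\,z_{s+1}^{-1}.$$

The equatorial cusp $(\eta_s^-,x_{s+1},\eta_s^+,x_s)$ and the polar cusp $(\eta_1^+,\dots,\eta_4^+)$ give

$$\begin{aligned}R_{\rm eq}&=(1-z_s^{-1})-D_{s,s+1}(1-z_{s+1}^{-1}),\\ R_{\rm pole}&=1+D_{21}z_1^{-1}+D_{31}(z_1z_2)^{-1}+D_{41}(z_1z_2z_3)^{-1}.\end{aligned}\tag{A2}$$

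By (12), $D_{ss'}f_O=\frac{1-z_s^{-1}}{1-qz_{s'}^{-1}}f_O$. Hence $R_{\rm eq}f_O=0$, and the polar sum telescopes:

$$R_{\rm pole}f_O=\Big[1+\frac{qz_1^{-1}\big(1-(z_2z_3z_4)^{-1}\big)}{1-qz_1^{-1}}\Big]f_O=0.$$

The other pole follows from $s\to-s$. The antiholomorphic equations are checked in the same way.

These meromorphic identities also hold weakly. Each operator in (A2) lowers only one variable. Move the contour so that this variable has imaginary part $3Q/8$ and the other three have $-Q/8$. Before and after each shift, all arguments in (13) then lie in the upper half-plane, so no pole is crossed.

**Uniqueness.** Let $g$ be a Schwartz solution of the equatorial equations. Restrict it to a line on which $(\mu_s,m_s)$ is displaced by $(w,n)$ and $(\mu_{s+1},m_{s+1})$ by $(-w,-n)$. Testing with product Gaussians shows that the weak equation holds on each such line.

Put $A=(1-z_{s+1}^{-1})g$ and $B=(1-z_s^{-1})g$. Let $\hat A(\omega)$ and $\hat B(\omega)$ be the Fourier transforms of $e^{-w^2}A(w|n-1)$ and $e^{-(w+i\mathsf b)^2}B(w|n)$. The weak equation says $\hat B=e^{-\mathsf b\omega}\hat A$, and both transforms decay rapidly. So $A$ extends holomorphically to $0<\operatorname{Im}w<Q/2$, continuously up to the boundary, with $A(w+i\mathsf b|n-1)=B(w|n)$.

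Consider $H=g/f_O=A/[(1-z_{s+1}^{-1})f_O]$. By (12), the denominator is a product of quantum dilogarithms whose arguments have imaginary parts in $[Q/4,3Q/4]$. It has no zeros or poles on the strip. Using both equatorial equations, we find that $H$ is holomorphic there and

$$H(w+i\mathsf b\,|\,n-1)=H(w|n)=H(w+i\mathsf b^{-1}|\,n+1).$$

It therefore extends to an entire function with periods $ik\mathsf b$ and $ik\mathsf b^{-1}$. These are independent over $\mathbb R$ because $\gamma\ne0$. By Liouville's theorem $H$ is constant in $w$, and hence in $n$. Since this holds for every $s$, the function $g$ is a multiple of $f_O$.

A rotation of $\psi_O$ is a smooth element of $\mathcal H_O$, so its wave function is Schwartz, and it solves the same equations. The rotation group $S_4$ thus acts on $\psi_O$ by a character. The quarter turn $s\to s+1$ is an odd element of $S_4$ and fixes $\psi_O$. The character is therefore trivial.

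## Appendix B: Non-vanishing of the spin components

We first show that the $k^3$ functions $f_O(\cdot\,|m)$ are linearly independent. Undo the shifts in (13), and suppose that $\sum_mc_mf_O(\mu|m)=0$.

For an integer $n\ge0$, the function $\Psi_\Delta(\mu|m)$ has a pole at $-i\mathsf bn$ exactly when $m\equiv n \pmod k$. Take residues at $\mu_1=-i\mathsf bn_1$ and $\mu_2=-i\mathsf bn_2$, with $n_1+n_2\ge k$. By (12),

$$\sum_{m_3}c_{n_1n_2m_3}\,\Psi_\Delta(\mu_3|m_3)\,\Psi_\Delta(iQ-\mu_3|-m_3)\prod_{n=1}^{n_1+n_2}(1-q^{-n}z_3)=0.$$

By the inversion relation [11,15], the product of the two dilogarithms is $e^{i\pi(\mu_3-iQ/2)^2/k}$ times a nonzero constant depending on $m_3$. Since $|q|\ne1$, the $q$-binomial theorem shows that every coefficient of the polynomial in $z_3$ is nonzero. The terms $z_3^n$ with $0\le n<k$ are independent exponentials in $\mu_3$. Their coefficients form a discrete Fourier transform in $m_3$, so all $c_m$ vanish.

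The values of the product of the five octahedron wave functions therefore span $\mathbb C^{k^{15}}$. Each component in (17) is a nonzero joint eigenspace of the operators $e^{2\pi i\hat m_F/k}$, with $F=l_{ab}$ or $F=\frac12\sum_bl_{ab}$. These operators act on $\mathbb C^{k^{15}}$ alone. Hence none of the corresponding projectors annihilates $\psi_v$.
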